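# Divergence and exact Stokes switching in continuum limits of discrete Painlevé I

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate of divergence of the continuum-limit expansion for every member of a family of discretisations of Painlevé I introduced by Lustri and King. For all complex values of the family parameter except two, the coefficient of $\epsilon^{2n}$ has Gevrey growth $(2n)!$, and no choice of integration constants improves this. The two exceptions are discrete Painlevé equations. Their expansions also diverge, but only like $\Gamma(2n/5)$. Integrability therefore moves Stokes' phenomenon from the scale $e^{-c/\epsilon}$ to the scale $e^{-c/\epsilon^5}$. For both integrable equations, and for every Painlevé I transcendent, we compute the complete nonlinear Stokes switching in closed form. It is a cluster transformation of the Painlevé I monodromy data, and it yields an explicit formula for the late-order terms.

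## 1 Introduction

The first Painlevé equation, in the scaling
$$y''+3y^2=-2z,\tag{1.1}$$
is the leading-order continuum limit of each of the difference equations
$$(1+a\epsilon^2y)\,\frac{y_+-2y+y_-}{\epsilon^2}+3y^2=-2z,\qquad y_\pm=y(z\pm\epsilon),\quad a=1+\frac\Delta2 .\tag{1.2}$$
The value $\Delta=-2$ gives the central-difference scheme, and $\Delta=0$ gives the first discrete Painlevé equation. Lustri and King [1] applied the formal method of [2] to the expansion
$$\hat y=\sum_{n\ge0}\epsilon^{2n}y_n(z),\tag{1.3}$$
with $y_0$ a tritronquée solution. Near a pole of $y_0$ they obtained the inner problem
$$(1+av)\big(v(\eta+1)-2v+v(\eta-1)\big)+3v^2=0,\qquad \hat v=\sum_{n\ge0}\frac{v_n}{\eta^{2n+2}},\quad v_0=-2.\tag{1.4}$$
The series $\hat v$ sums to $-2/(\eta^2-\frac14)$ for $\Delta=0$ and to $-2/(\eta^2-1)$ for $\Delta=1$. They concluded that for $\Delta=0$ the series (1.3) does not diverge and has no Stokes' phenomenon. They also found numerically that the leading Stokes constant vanishes at further values of $\Delta$, and conjectured that higher modes still switch there.

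We address two questions.

1. How fast must the full series (1.3) diverge, for arbitrary $\Delta\in\mathbb C$ and arbitrary $y_0$?
2. When the inner series converges, is there Stokes switching that the inner problem cannot detect, and what is its exact form?

The optimal Gevrey order turns out to be $1/5$ for $\Delta\in\{0,1\}$ and $1$ otherwise. This proves the distinction drawn in [1] at the scale $e^{-c/\epsilon}$, and corrects the conclusion about convergence. We answer the second question with an exact connection formula.

Several ingredients are known. Gelfreich and Sauzin [3] treated (1.4) rigorously for $\Delta=-2$, and Gevrey bounds for equations with a small step go back at least to [4]. Fokas, Its and Kitaev [5] studied the case $\Delta=0$ by isomonodromy methods, and double scaling asymptotics for the associated matrix models were proved in [6–8]. Its relation to Painlevé IV is reviewed in [9].

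The integrability of the case $\Delta=1$ was left open in [1]. By (4.2) below, it is a rescaling of the discrete Painlevé equation associated with Painlevé V in [10, 11].

Cluster transformations are known to govern Stokes' phenomenon in WKB analysis [12] and in Painlevé I itself [13, 14]. We borrow the use of cross-ratios of subdominant solutions from that setting and from [15]. To our knowledge, neither the classification nor the switching formula in the step size has appeared before.

### 1.1 Paper Outline

Section 2 fixes notation and states the results. Section 3 treats $\Delta\notin\{0,1\}$, and Section 4 treats the two integrable equations. Section 5 contains conclusions. The matching estimates and two calculations on linear systems are given in Appendices A–C.

## 2 Background

### 2.1 Painlevé I

Every solution $y_0$ of (1.1) is meromorphic and has poles, at which $y_0=-2(z-z_p)^{-2}+O((z-z_p)^2)$ [16]. Write $f=-3y^2-2z$ and $p=y'$. Equation (1.1) is the isomonodromy condition for
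$$\frac{d}{d\zeta}\begin{pmatrix}\psi\\ \chi\end{pmatrix}=\begin{pmatrix}-p/2&2\zeta+y\\(2\zeta+y)(\zeta-y)-f/2&p/2\end{pmatrix}\begin{pmatrix}\psi\\ \chi\end{pmatrix}.\tag{2.1}$$
For $j\in\mathbb Z/5$, let $L_j$ be the line of solutions that decay along $\arg\zeta=2\pi j/5$. Consecutive lines are distinct. Choose a vector in each line, write $[i,j]$ for their determinants, and set
$$s_j=\frac{[j+1,j+4]\,[j+2,j+3]}{[j+1,j+2]\,[j+3,j+4]}.\tag{2.2}$$
These are the Stokes multipliers of (2.1), up to constant factors. They identify the solutions of (1.1) biholomorphically with the smooth surface
$$\mathcal M=\{s\in\mathbb C^5:\ s_{j+2}s_{j-2}=1+s_j\ \text{for all }j\};$$
see [17, 18]. We write $y_0(z;s)$ for the solution with data $s$.

Let $\mathcal V_j$ be the vector field on $\mathcal M$ given by
$$\mathcal V_js_j=0,\qquad \mathcal V_js_{j\pm1}=\mp s_{j\mp2},\qquad \mathcal V_js_{j\pm2}=\pm s_js_{j\pm2}.$$
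Call $j$ *active* at $s$ if $s_j\neq0$ and $(s_{j+2},s_{j-2})\ne(0,0)$. An active index always exists. Indeed, some $s_j$ is nonzero. If this $j$ is inactive, then $s_j=s_{j\pm1}=-1$, and so $j+1$ is active.

### 2.2 Formal Solutions

A *formal solution* is a series (1.3) that satisfies (1.2) order by order. For $n\ge1$, the quantity $y_n''+6y_0y_n$ is determined by earlier terms, so two constants are free at each order. The $y_n$ are holomorphic on the universal cover of the plane with the poles of $y_0$ removed. For a closed disc $D$ in this cover, put
$$\mathcal L_\sigma(\hat y,D)=\limsup_{n\to\infty}\left(\frac{\max_D|y_n|}{\Gamma(1+2\sigma n)}\right)^{1/2n}.$$
The series is Gevrey of order $\sigma$ on $D$ if this is finite. We use the Ramis–Sibuya, Cauchy–Heine and Borel–Ritt–Gevrey theorems in their standard forms [19].

With $p=(y_+-y_-)/2\epsilon$ and $F=f/(1+a\epsilon^2y)$, equation (1.2) is the iteration of the map
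$$T:\quad z_+=z+\epsilon,\qquad y_+=y+\epsilon p+\tfrac12\epsilon^2F,\qquad p_+=p+\tfrac12\epsilon(F+F_+).$$
We write $\mathbf y=(y,p)$.

**Lemma 1.** *Suppose that $\mathcal L_\sigma=0$ near a compact set. Fix $A>0$, let $J=\lceil A\rho^{-1/\sigma}\rceil$, and let $\mathbf y^J$ be the sum of the terms of $\hat{\mathbf y}$ with $n<J$. For small $\rho$, uniformly on the set and for $|\epsilon|\le\rho$,*
$$\mathbf y^J=\mathbf y_0+O(\epsilon^2),\qquad T\mathbf y^J(z)-\mathbf y^J(z+\epsilon)=O\big(|\epsilon/\rho|^{2J}\big).$$

*Proof.* By Cauchy's estimates, $|\mathbf y_n|\le C_\delta(\delta n^\sigma)^{2n}$ for every $\delta>0$. Choose $\delta$ so that $\delta J^\sigma\rho\le\frac12$. This gives the first estimate. The defect is therefore bounded for $|\epsilon|\le\rho$. It vanishes to order $2J$, so Schwarz's lemma gives the second. ∎

### 2.3 Statement of Results

**Theorem 1.** *Let $\Delta\in\mathbb C$ and let $y_0$ be any solution of (1.1). Put $\sigma=1/5$ if $\Delta\in\{0,1\}$, and $\sigma=1$ otherwise. Every formal solution with leading term $y_0$ has $\mathcal L_\sigma>0$ on every disc. Some formal solution with leading term $y_0$ has $\mathcal L_\sigma<\infty$ on every disc.*

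**Theorem 2.** *If $\Delta\notin\{0,1\}$, there is an integer $M\ge1$ such that*
$$\limsup_{n\to\infty}\big(|v_n|/(2n)!\big)^{1/2n}=\frac1{2\pi M},$$
*and the Borel transform of $\hat v$ is singular at $\pm2\pi iM$.*

For $\Delta\in\{0,1\}$ and $k\in\mathbb Z/10$, define
$$m=2+\Delta,\quad \kappa=\frac6{m^2},\quad N=\frac\kappa{\epsilon^5}+\frac z\epsilon,\quad \theta_k=\frac{(2k+1)\pi}{10},\quad q_k=e^{(-1)^{k+1}2\pi iN}.$$
Let $\Sigma_k$ be the sector $|\arg\epsilon-k\pi/5|<\pi/8$, of small radius. The overlap $\Sigma_k\cap\Sigma_{k+1}$ is centred on the ray $\arg\epsilon=\theta_k$, and $q_k$ is exponentially small there. Define a transformation of $\mathcal M$ by
$$\mathcal K_{j,q}:\qquad s_j\mapsto s_j,\qquad s_{j\pm2}\mapsto s_{j\pm2}\big(1-q(-s_j)^m\big)^{\pm1}.\tag{2.3}$$
The other coordinates follow from $s_js_{j\pm1}=1+s_{j\mp2}$, and are regular at $s_j=0$. We have
$$\mathcal K_{j,q}=\mathrm{id}+q(-s_j)^{m-1}\mathcal V_j+O(q^2),$$
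and $\mathcal K_{j,q}$ fixes $s$ if $j$ is inactive.

**Theorem 3.** *Let $\Delta\in\{0,1\}$. For each $s\in\mathcal M$ there is a formal solution $\hat y(z,\epsilon;s)$ with leading term $y_0(z;s)$ whose coefficients are polynomials in $z,y_0,y_0'$. For the tritronquée solution it is the series selected by the far-field condition of [1]. Near any $(z,s)$ at which $y_0$ is finite, the following hold.*

*(a) The series has a Borel sum $y^{(k)}$ of level 5 on each $\Sigma_k$, and $y^{(k)}$ solves (1.2).*

*(b) On $\Sigma_k\cap\Sigma_{k+1}$ we have the exact identity*
$$y^{(k)}(z,\epsilon;s)=y^{(k+1)}\big(z,\epsilon;\mathcal K_{2-k,\,q_k}(s)\big).\tag{2.4}$$

*(c) Put $Y_k=-(-s_j)^{m-1}\mathcal V_jy_0$, where $j=2-k$. As $n\to\infty$,*
$$y_n=\frac{\Gamma(2n/5)}{5\pi i\,(2\pi\kappa)^{2n/5}}\sum_{k}\exp\left(-2in\theta_k-2\pi e^{4i\theta_k}z\Big(\frac n{5\pi\kappa}\Big)^{1/5}\right)\Big(Y_k(z)+O(n^{-1/5})\Big),\tag{2.5}$$
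*where the sum is over those $k\in\{0,\dots,4\}$ for which $2-k$ is active. In particular $\mathcal L_{1/5}=(2\pi\kappa)^{-1/5}$ on every disc.*

The action $2\pi\kappa$ equals $3\pi$ for $\Delta=0$ and $4\pi/3$ for $\Delta=1$.

## 3 Non-Integrable Equations

### 3.1 Series Terms

**Lemma 2.** *For any $\Delta$, if $|y_n(z_0)|+|y_n'(z_0)|\le C^{n+1}(2n)!$ at one point, then $\mathcal L_1<\infty$ on every disc. If $\mathcal L_1=0$ on one disc, then $\mathcal L_1=0$ on every disc.*

*Proof.* Formally, (1.2) reads $\hat y''=B(\epsilon\partial_z)F$, where $B(x)=x^2/(2\cosh x-2)$. With $w=\hat y-y_0$, this becomes
$$w''+6y_0w=-3w^2+(F-f)+\big(B(\epsilon\partial_z)-1\big)F,\tag{3.1}$$
and the last two terms are divisible by $\epsilon^2$.

On a pole-free disc $|z-z_0|\le r$, use the Nagumo norms $\|g\|_l=\sup|g|(1-|z-z_0|/r)^l$. They satisfy $\|g'\|_{l+1}\le e(l+1)\|g\|_l/r$. For $g=\sum g_n\epsilon^{2n}$, put $\langle g\rangle=\sum\|g_n\|_{2n}x^n/(2n)!$. Coefficientwise,
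$$\langle gh\rangle\ll\langle g\rangle\langle h\rangle,\qquad\langle\epsilon^2g''\rangle\ll(e/r)^2x\langle g\rangle .$$
Variation of constants along radii in (3.1) therefore gives
$$\langle w\rangle\ll C\langle w\rangle^2+x\,H(x,\langle w\rangle),$$
where $H$ is a convergent series with non-negative coefficients that includes the data at $z_0$. By the implicit function theorem, $\langle w\rangle$ converges. A chain of discs proves the first claim.

If $\mathcal L_1=0$ on a disc, the first claim applies. The subharmonic functions $n^{-1}\log(|y_n|/(2n)!)$ are then locally uniformly bounded above, and they tend to $-\infty$ on that disc. By the two-constants theorem they do so locally uniformly everywhere. ∎

### 3.2 Inner Problem

The next lemma replaces formal matching. It is proved in Appendix A.

**Lemma 3.** *If a formal solution has $\mathcal L_1=0$ on every disc, then (1.4) has a rational solution $v=-2\eta^{-2}+O(\eta^{-3})$.*

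We classify these solutions by a singularity confinement argument, in the spirit of [20, 21].

**Lemma 4.** *Such a rational solution exists only if $\Delta\in\{0,1\}$.*

*Proof.* Let $\eta_0+1$ be a pole of $v$ with least real part. Equation (1.4) forces $1+av(\eta_0)=0$, so $a\ne0$. Put $b=3/a$ and $u_n=1+av(\eta_0+n+\delta)$, and let $\delta\to0$. Then
$$(u_{n+1}-2)+(u_{n-1}-2)=(2-b)(u_n-2)-b/u_n.\tag{3.2}$$
Let $U_0=0$, $U_1=1$ and $U_{n+1}+U_{n-1}=(2-b)U_n$. Summing (3.2) gives
$$u_{l+n}-2=U_n(u_{l+1}-2)-U_{n-1}(u_l-2)-b\sum_{i=1}^{n-1}\frac{U_{n-i}}{u_{l+i}}.\tag{3.3}$$

Suppose that $u_l\to0$ and $u_lu_{l+1}\to-bc$ with $c\ne0$. This holds for $l=0$, with $c=1$. By (3.3), $u_{l+n}\sim U_nu_{l+1}$ until $U_n$ vanishes. Since $v$ has finitely many poles, some $U_n$ with $n\geq1$ does vanish. Hence $2-b=\omega+\omega^{-1}$, where $\omega$ is a root of unity of order $L\ge3$.

For $0<n<L$, induction in (3.3) gives $u_{l+n}\sim U_nu_{l+1}$, except that $u_{l+L/2}\to4$ when $L$ is even. The number of poles in this block is thus $P=L-1$ for odd $L$, and $P=L-2$ for even $L$.

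Since $U_{L-i}=-U_i$, formula (3.3) with $n=L$ gives $u_{l+L}u_{l+1}\to-b(c-P)$. Hence $u_{l+L}\to0$. As $u_{l+L-1}\sim-u_{l+1}$, equation (3.2) then gives
$$u_{l+L}u_{l+L+1}\to-b(c+1-P).$$
If $P>2$, the successive values $c=1,\ 2-P,\ 3-2P,\dots$ never vanish, and $v$ has infinitely many poles. So $P=2$. Then $L=3$ or $L=4$, which gives $a=1$ or $a=3/2$. ∎

### 3.3 Late-Order Terms

*Proof of Theorem 1 for $\Delta\notin\{0,1\}$.* Lemmas 2–4 exclude $\mathcal L_1=0$. The choice $y_n(z_0)=y_n'(z_0)=0$ for $n\ge1$ gives $\mathcal L_1<\infty$. ∎

*Proof of Theorem 2.* The series $\epsilon^{-2}\hat v(z/\epsilon)$ solves (1.2) with the term $-2z$ deleted. The proofs of Lemmas 1–3 are unaffected by this deletion, so $\mathcal L_1>0$. For this series $y_n''+6y_0y_n=2(n+3)(2n-1)y_n/z^2$. Using this identity in place of variation of constants in Lemma 2 gives $\mathcal L_1<\infty$.

The Borel transform $\tilde v(w)=\sum v_nw^{2n+1}/(2n+1)!$ therefore has a finite positive radius of convergence. With $c(w)=2\cosh w-2$, it satisfies
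$$c\tilde v+a\,\tilde v*(c\tilde v)+3\,\tilde v*\tilde v=0.$$
Near a point $w_0$ of the circle of convergence, split each convolution at $(1-\delta)w_0$. The equation becomes a linear Volterra equation with holomorphic data and leading coefficient $c$. So $\tilde v$ continues past $w_0$ unless $w_0\in2\pi i\mathbb Z$. Since $\tilde v$ is odd, the theorem follows. ∎

## 4 Discrete Painlevé Equations

### 4.1 A Commuting Flow

Let $\Delta\in\{0,1\}$, $u=1+a\epsilon^2y$ and $t=\epsilon^{-5}$. The map $T$ fixes $t$ and sends $N$ to $N+1$. Below, (1.2) is written on the left. On the right is a flow, in which the dot denotes $\partial_t$ at fixed $N$:
$$\Delta=0:\quad Z:=u(u_++u+u_--6)=-\frac{2N}t,\qquad t\dot u=-\tfrac34tu(u_+-u_-)-\tfrac12u,\tag{4.1}$$
$$\Delta=1:\quad Z:=u(4-u_+-u_-)=\frac{3N}t,\qquad t\dot u=\tfrac19tu(u-4)(u_+-u_-)-\tfrac13u.\tag{4.2}$$
Differentiation gives, respectively,
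$$t\dot Z=-\tfrac34tu(Z_+-Z_-)-Z-3u,$$
$$t\dot Z=\tfrac19tu\big[(u_+-4)(Z_+-Z)+(u_--4)(Z-Z_-)\big]-\tfrac23Z+\tfrac43u.$$
Both reduce to $t\dot Z=-Z$ on solutions of the difference equation. Each flow therefore commutes with $T$. These are the known Painlevé IV and Painlevé V flows [9, 11].

In the outer variables, put $X=\partial_z+\frac{\epsilon^4}{5\kappa}(z\partial_z+\epsilon\partial_\epsilon)$, noting that $\kappa=3/2a^2$. Both flows read
$$Xy+\frac{2\epsilon^4}{5\kappa}y=(1+a\epsilon^2y)\Big[\big(1+(1-a)\epsilon^2y\big)p+\frac{\epsilon^2}3\Big].\tag{4.3}$$
The equation for $Xp$ follows by taking a central difference. Since $T$ is the identity at $\epsilon=0$, we obtain a vector field in $(z,\epsilon,y,p)$ that is holomorphic at $\epsilon=0$. There it reduces to (1.1).

### 4.2 Series Terms

For any formal solution, write $f'=-6yy'-2$. Expanding (1.2) gives
$$y''=f+\epsilon^2\big(\tfrac12y'^2+(\tfrac12-a)yf\big)+O(\epsilon^4),$$
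$$p=y'+\tfrac16\epsilon^2f'+\tfrac1{30}\epsilon^4\big((3-5a)y'f+(1-5a)yf'\big)+O(\epsilon^6).$$
The left side of (4.3) minus the right side is then
$$\epsilon^4(a-1)(a-\tfrac32)\big[y^2y'+\tfrac2{15}(zy'+2y)\big]+O(\epsilon^6)=O(\epsilon^6).\tag{4.4}$$

Fix a point $z_0$. Near $\epsilon=0$, label each flow line by
$$\nu=\epsilon(1+\epsilon^4z/\kappa)^{-1/5},\qquad\text{so that }N=\kappa\nu^{-5},$$
and by the value $\xi\in\mathbb C^2$ of $\mathbf y$ where the line meets $z=z_0$. The map $T$ induces a holomorphic map
$$\Phi:\quad N\mapsto N+1,\qquad\xi\mapsto\xi+\mathcal R(\nu,\xi).\tag{4.5}$$
Along a formal solution, (4.4) gives $X\hat\xi=O(\epsilon^6)$, and hence $\partial_z\hat\xi=O(\epsilon^5)$. Thus
$$\mathcal R(\nu,\hat\xi)=\hat\xi(z+\epsilon)-\hat\xi(z)=O(\epsilon^6).$$
The leading value of $\hat\xi$ is arbitrary, so $\mathcal R=O(\nu^6)$.

A power series in $\epsilon$ that solves both (1.2) and (4.3) is the same thing as a $\Phi$-invariant formal curve $\hat\xi=\sum\xi_l\nu^l$. The coefficient of $\nu^{l+5}$ in the invariance equation expresses $l\xi_l/5\kappa$ in terms of $\xi_0,\dots,\xi_{l-1}$. Hence there is exactly one such series $\hat y$ for each $y_0$. Both equations are unchanged by $\epsilon\mapsto-\epsilon$, so $\hat y$ is even.

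The Taylor coefficients of $\mathcal R$ in $\nu$ are polynomials in $(z_0,\xi)$, because $\Phi$ is $T$ followed by the flow for a time $O(\epsilon)$. Evaluating at the arbitrary point $z_0$ shows that $y_n\in\mathbb C[z,y_0,y_0']$.

Now let $y_0\sim i\sqrt{2z/3}$ in the right half-plane, as in [1]. Each $y_n$ then grows at most algebraically there. Every nonzero solution of $Y''+6y_0Y=0$ grows exponentially on at least one side of the anti-Stokes ray $\arg z=-\pi/5$. So no other formal solution has algebraically growing coefficients, and $\hat y$ is the series of [1].

### 4.3 Stokes Switching

Consider the sector $|\arg N+k\pi|<3\pi/4$ with $|N|$ large. There
$$\sum_{l\ge0}|N+(-1)^kl|^{-6/5}=O(|\nu|).$$
The $\xi$-components of the iterates $\Phi^{(-1)^kl}$ therefore converge to a holomorphic, $\Phi$-invariant function $I_k=\xi+O(\nu)$. This is the usual Fatou–Écalle–Voronin construction for a parabolic map.

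Let $P_k(z,\epsilon,\mathbf y)\in\mathcal M$ be the data (2.2) of the solution of (1.1) with Cauchy data $I_k$ at $z_0$. It is defined for $\epsilon\in\Sigma_k$ and is invariant under $T$ and the flow. As $\epsilon\to0$ it tends to the monodromy map of (1.1), with error $O(\epsilon)$.

**Proposition 5.** *On $\Sigma_k\cap\Sigma_{k+1}$ we have $P_{k+1}=\mathcal K_{2-k,\,q_k}\circ P_k$.*

*Proof.* With $\varrho=e^{i\pi/5}$, the substitution $(z,y,\epsilon,\zeta)\mapsto(\varrho^{-4}z,\varrho^{-2}y,\varrho\epsilon,\varrho^{-2}\zeta)$ is a symmetry of (1.2), (2.1) and (4.3). It sends $(N,k,j)$ to $(-N,k+1,j-1)$. It therefore suffices to treat $k=0$. Write $q=q_0=e^{-2\pi iN}$.

For each equation we give a linear system in a variable $\lambda$. For $k=0,1$ we specify five lines of its solutions, whose cross-ratios (2.2) are invariant under the flow and under $T^3$. Appendix B shows that these lines tend to $L_0,\dots,L_4$ as $N\to(-1)^k\infty$ along the real axis, locally uniformly in $\xi$. By iterating $\Phi^{\pm3}$, their cross-ratios equal $P_k$ for real $N$. By analytic continuation they equal $P_k$ throughout the sector.

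It remains to compare the two configurations. Primes refer to $k=1$. Since $s_2,s_4$ are coordinates on a dense open part of $\mathcal M$, we need only prove, at generic points, that
$$s_2'=s_2,\qquad s_4'=s_4\big(1-q(-s_2)^m\big).$$

**The case $\Delta=0$.** The linear system is
$$\frac{d\Psi}{d\lambda}=\frac t2\begin{pmatrix}\frac\lambda2(\lambda^2+2u-6)&-u(\lambda^2+u+u_+-6)\\ \lambda^2+u+u_--6&-\frac\lambda2(\lambda^2+2u-6)\end{pmatrix}\Psi .\tag{4.6}$$
The shift $T$ acts by the gauge matrix $\left(\begin{smallmatrix}\lambda&-u\\1&0\end{smallmatrix}\right)$. The flow (4.1) is the Volterra flow for $t^{1/2}u$ in the time $t^{1/2}$, and is isomonodromic [5].

Let $W=t(\lambda^4/16-3\lambda^2/4)$. Let $\Psi_j$ be the solution that decays along $\arg(t\lambda^4)=j\pi$, normalised by
$$\Psi_j\sim\lambda^Ne^We_1\quad(j\text{ odd}),\qquad\Psi_j\sim\lambda^{-N}e^{-W}e_2\quad(j\text{ even}).$$
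For $k=0$ the lines are spanned by $\Psi_{-2},\dots,\Psi_2$. For $k=1$, where $\arg t$ is near $-\pi$, they are spanned by $\Psi_{-3},\dots,\Psi_1$. In both cases $\Psi_j$ occupies position $j$ modulo 5, so only position 2 changes.

The normalisation gives $[j,j\pm1]=1$ for odd $j$. Hence $s_2=[-2,1]$, and $\Psi_1$ is proportional to $s_2\Psi_2+\Psi_{-2}$. With $\sigma_3=\operatorname{diag}(1,-1)$, the involution $\iota\Psi(\lambda)=\sigma_3\Psi(-\lambda)$ preserves (4.6), and
$$\iota\Psi_{\pm2}=-e^{\mp i\pi N}\Psi_{\mp2}.$$
Since $\Psi_{-3}$ is proportional to $\iota\Psi_1$, the new line is spanned by $\Psi_2'=\Psi_2+qs_2\Psi_{-2}$. Thus $[1,2']=1-qs_2^2$ and $[2',-2]=[2,-2]$. Formula (2.2) now gives $s_2'=s_2$ and $s_4'=s_4(1-qs_2^2)$.

**The case $\Delta=1$.** Put $Q_l=u(N+l)/4$ and
$$\tau=\frac{16t}9,\qquad\beta=1-\frac1{Q_0},\qquad\alpha=-Q_0\Big[\tau(1-Q_0)(1-Q_1)+\frac13\Big].$$
The linear system is
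$$\frac{d\Psi}{d\lambda}=\left[\frac\tau2\sigma_3+\frac1\lambda\begin{pmatrix}\alpha+\frac13\\ \alpha\end{pmatrix}(1,\,-1)-\frac1{\lambda-1}\begin{pmatrix}\alpha+\frac N3\\(\alpha+\frac23)/\beta\end{pmatrix}(1,\,-\beta)\right]\Psi.\tag{4.7}$$
Appendix C verifies that the flow and $T^3$ are isomonodromic. The exponents are $0,\frac13$ at $\lambda=0$, and $0,\frac{2-N}3$ at $\lambda=1$. Let $M_0,M_1$ be the anticlockwise monodromies based at $\lambda=3/4$. Their eigenvalues are $1,\varpi$ and $1,\omega$, where
$$\varpi=e^{2\pi i/3},\qquad\omega=e^{2\pi i(2-N)/3},\qquad\omega^3=q.$$

For $k=0$, let $\Psi_0$ be holomorphic at $\lambda=1$. Let
$$\Psi_1\sim\lambda^{2/3}e^{-\tau\lambda/2}e_2\quad(\arg\lambda=0),\qquad\Psi_2\sim\lambda^{(1-N)/3}e^{\tau\lambda/2}e_1\quad(\arg\lambda=\pi),$$
both continued through the upper half-plane. Their counterparts through the lower half-plane are $\Psi_4=M_1^{-1}\Psi_1$ and $\Psi_3=M_0\Psi_2$.

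As $\arg\tau$ decreases to $-\pi$, the directions of decay turn through $\pi$, and the other exponent at $\lambda=1$ becomes recessive. The vectors for $k=1$ are therefore
$$\Psi_0'=M_1\Psi_3,\quad\Psi_1'=\Psi_1,\quad\Psi_2'=M_0\Psi_1,\quad\Psi_3'=\Psi_3,\quad\Psi_4'=\Psi_1-\Psi_4 .$$

Applying $M_1$ gives $[0,1]=\omega[0,4]$. In the upper half-plane, $[2,1]=\lambda^{1/3}(\lambda-1)^{(2-N)/3}$. In the lower half-plane, $[3,4]$ is the same expression multiplied by $e^{2\pi i(1-N)/3}$. Comparison at $\lambda=3/4$ gives $[2,1]=\varpi[3,4]$.

Scale the bracket so that $[3,4]=1$, and put $c=[1,3]$. By (2.2), $c=\omega s_2$. We have
$$M_1\Psi_3=\Psi_3+\frac{[0,3]}{[0,4]}\Psi_4',\qquad\Psi_1=\frac{c\Psi_2+\varpi\Psi_3}{[2,3]},\qquad M_0\Psi_3=(1+\varpi)\Psi_3-\varpi\Psi_2 .$$
The first identity holds because $M_1-1$ has rank one, and the last is the Cayley–Hamilton theorem. It follows that
$$[0',1']=\omega,\qquad[2',3']=-\varpi^2,\qquad[4',0']=-[3',4']=1+c,$$
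$$[0',3']=(1+c)\frac{[0,3]}{[0,4]},\qquad[1',2']=\frac{(c+\varpi)(c+\varpi^2)}{[2,3]}.$$
Substitution in (2.2) gives $s_2'=s_2$ and $s_4'=s_4(1+c^3)=s_4(1+qs_2^3)$. ∎

### 4.4 Late-Order Terms

*Proof of Theorem 3.* Define $\mathbf y^{(k)}$ by $P_k(z,\epsilon,\mathbf y^{(k)})=s$, using the implicit function theorem. The invariance of $P_k$ shows that $y^{(k)}$ solves (1.2) and (4.3). Proposition 5 gives (2.4). In particular,
$$y^{(k+1)}-y^{(k)}=q_k\big(Y_k+O(\epsilon)\big),\tag{4.8}$$
and the difference vanishes identically if $2-k$ is inactive.

By the Ramis–Sibuya theorem, the $y^{(k)}$ have a common Gevrey-$1/5$ expansion. This is $\hat y$, by the uniqueness proved in Section 4.2. Each $\Sigma_k$ has opening greater than $\pi/5$, which proves (a).

The Cauchy–Heine formula gives, for small fixed $\rho$,
$$y_n=\frac1{2\pi i}\sum_{k=0}^9\int_0^{\rho e^{i\theta_k}}\frac{y^{(k+1)}-y^{(k)}}{\epsilon^{2n+1}}\,d\epsilon+O(\rho^{-2n}).$$
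Put $\epsilon=e^{i\theta_k}(2\pi\kappa/w)^{1/5}$, so that
$$q_k=\exp\big(-w-2\pi e^{4i\theta_k}z(w/2\pi\kappa)^{1/5}\big).$$
The weight $w^{2n/5-1}e^{-w}$ concentrates at $w=2n/5+O(n^{1/2})$, where $w^{1/5}$ varies by $O(n^{-3/10})$. The rays $k$ and $k+5$ give the same leading contribution. Laplace's method now gives (2.5).

For an active index, $Y_k$ is a nonzero solution of $Y''+6y_0Y=0$. The five numbers $e^{4i\theta_k}$ are distinct. Every disc therefore contains a point where one term of (2.5) dominates and its $Y_k$ is nonzero. This gives the value of $\mathcal L_{1/5}$. ∎

A tritronquée solution has two consecutive $s_j$ equal to zero [17]. It therefore switches across exactly four of the ten rays.

### 4.5 Other Constants of Integration

*Proof of Theorem 1 for $\Delta\in\{0,1\}$.* Theorem 3 gives the upper bound. Suppose that some formal solution has $\mathcal L_{1/5}=0$ on a disc centred at $z_0$.

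By Proposition 5, the $P_k$ have a common Gevrey-$1/5$ expansion $\hat P$. The series $\hat P(z,\epsilon,\hat{\mathbf y})$ is invariant under $z\mapsto z+\epsilon$, so it is independent of $z$. Take $\mathbf y^J$ from Lemma 1, with $J=\lceil A\rho^{-5}\rceil$, and put $C_k=P_k(z,\epsilon,\mathbf y^J)$. Near $z_0$, the function $\partial_zC_k$ is bounded for $\epsilon\in\Sigma_k$ with $|\epsilon|\le\rho$.

Cover $\Sigma_k$ by finitely many narrow sectors. On each, fix a function $\mathbf y^*$ with Gevrey-$1/5$ expansion $\hat{\mathbf y}$. Then $\partial_z[P_k(z,\epsilon,\mathbf y^*)]$ has zero expansion, so it is $O(e^{-c/|\epsilon|^5})$. Also $\mathbf y^J-\mathbf y^*=O(e^{-J})$ on the arc $|\epsilon|=bJ^{-1/5}$, for a small constant $b$. Hence $\partial_zC_k=O(e^{-b'J})$ on that arc, where $b,b'>0$ are independent of $A$.

Apply the maximum principle to $\log|\partial_zC_k|$ between this arc and $|\epsilon|=\rho$. As a barrier use the harmonic function
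$$\big(|\epsilon|^{-4}-|\epsilon|^4\rho^{-8}\big)\cos4(\arg\epsilon-k\pi/5),$$
which vanishes on the rest of the boundary. At $\epsilon=\frac12\rho e^{i\theta_k}$ we obtain
$$\partial_zC_k,\ \partial_zC_{k+1}=O\big(\exp(-b''A^{1/5}\rho^{-5})\big),$$
with $b''>0$ independent of $A$. For large $A$ this is $o(q_k)$ as $\rho\to0$.

Now choose $k$ so that $j=2-k$ is active for $y_0$. By Proposition 5,
$$C_{k+1}-C_k=q_k\big((-s_j)^{m-1}\mathcal V_j+o(1)\big).$$
Between $z_0$ and $z_0+\epsilon/2$ the factor $q_k$ changes sign, whereas the left side changes by $o(q_k)$. This is a contradiction. ∎

## 5 Conclusions

The continuum-limit series of (1.2) always diverges, and its optimal Gevrey order singles out the two discrete Painlevé equations in the family. For these equations the Stokes lines are rays in the $\epsilon$-plane. The switching is given exactly by (2.3)–(2.4), and the two equations differ only through the integer $m$. The late-order terms grow too slowly to contribute to the limit that defines the Stokes constant in [1].

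Theorem 2 shows that switching persists at every other zero of that constant, as Lustri and King expected. We have not determined the integer $M$ at those zeros. In particular, we have not decided whether the switching there begins with a higher mode, as they conjectured, or with the second prefactor of the first mode. For $\Delta\notin\{0,1\}$, our lower bound covers every normalisation of the series, but the upper bound is proved only for normalisation at a finite point.

## Appendix A. Matching Near a Pole

We prove Lemma 3. Let $x=z-z_p$, let $r$ be small and fixed, and let $\epsilon>0$ with $l=3r/\epsilon$ an integer. Use the norm $\|(y,p)\|_x=|x|^3|y|+|x|^4|p|$, and call the set $\|\mathbf y-\mathbf y_0(x)\|_x\le\epsilon$ the *tube*.

### A.1 Stability

Let $R$ be a large constant. Consider points $x_i=x_0+i\epsilon$, for $0\le i\le n$, in the region
$$R\epsilon/2\le|x|\le5r,\qquad\operatorname{Re}x\le|\operatorname{Im}x|.$$
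They satisfy $|x_i|\ge c(|x_n|+(n-i)\epsilon)$, and hence $\sum_i\epsilon|x_i|^{-2}\le C/|x_n|$.

The equation $Y''+6y_0Y=0$ has solutions asymptotic to $x^{-3}$ and $x^4$. Its propagator from $x_i$ to $x_n$ therefore has norm at most $C(1+|x_n/x_i|^7)\le C$. In the tube, the Jacobian of $T$ differs from the one-step propagator by $O(\epsilon^2/|x|^2)$. By the discrete Gronwall inequality, two sequences in the tube with one-step defects $\mathbf e_i$ and $\tilde{\mathbf e}_i$ satisfy
$$\|\mathbf y-\tilde{\mathbf y}\|_{x_n}\le C\Big(\|\mathbf y-\tilde{\mathbf y}\|_{x_0}+\sum_i\|\mathbf e_i-\tilde{\mathbf e}_i\|_{x_i}\Big),\tag{A.1}$$
with $C$ independent of large $R$.

The defect of $\mathbf y_0$ has norm $O(\epsilon^3/|x|^2)$, and these norms sum to $O(\epsilon/R)$. By induction, an orbit that starts $O(\epsilon^2)$ from $\mathbf y_0$ stays in the tube. The mirror statements hold for $T^{-1}$.

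### A.2 Comparison of Two Solutions

Let $\mathcal Q$ be the square $|\operatorname{Re}x|,|\operatorname{Im}x|\le r$. Apply Lemma 1, with $\rho=e\epsilon$, on the union of $\mathcal Q\pm3r$ and the segment joining their top edges. For any $A$, this gives a truncation $\mathbf y^J$ with defect at most $\epsilon\delta$ for small $\epsilon$, where $\delta=e^{-A/\epsilon}$. Define
$$\mathbf y^\mp(x)=T^{\pm l}\,\mathbf y^J(x\mp3r)\qquad\text{for }x\in\mathcal Q,\ \ |x|\ge R\epsilon,\ \ \pm\operatorname{Re}x\le|\operatorname{Im}x|.$$
These functions are holomorphic and lie in the tube. By (A.1), their defects are $O(\epsilon\delta)$.

Let $\mathbf d=\mathbf y^+-\mathbf y^-$ on the trapezoid $R\epsilon\le\operatorname{Im}x\le r$, $|\operatorname{Re}x|\le\operatorname{Im}x$. It has three properties.

- Everywhere, $\|\mathbf d\|_x\le2\epsilon$.
- On the top edge, $\|\mathbf d\|_x\le C\delta$. This follows by comparing both functions with $\mathbf y^J$ in (A.1).
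- If $x-x'\in\epsilon\mathbb Z$, then $\|\mathbf d\|_x\le C(\|\mathbf d\|_{x'}+\delta)$, again by (A.1).

Consider the subharmonic function
$$g(x)=\epsilon^{-1}\|\mathbf d\|_x\,|x/\epsilon|^{-K}\exp\Big(\frac A{2r}\Big(\frac{\operatorname{Im}x}\epsilon-R\Big)\Big).$$
It is at most 2 on the bottom edge, and is $o(1)$ on the top edge. For $x$ on a slanted side, choose $x'\in x+\epsilon\mathbb Z$ with $|\operatorname{Re}x'|\le\epsilon$. Then $|x'|\le\frac45|x|$. For large $K$, independent of $A$, the third property gives $g(x)\le\frac12\max g+o(1)$. The maximum principle now gives $g\le3$ for small $\epsilon$.

Let $A\to\infty$, with $\epsilon\to0$ sufficiently fast. By Montel's theorem, along a subsequence $\epsilon^2y^\pm(\epsilon\eta)$ converges to solutions $v^\pm$ of (1.4). They are defined for $|\eta|>R$, $|\arg(\pm\eta)|<3\pi/4$, and satisfy $|v^\pm+2\eta^{-2}|\le|\eta|^{-3}$. The bound on $g$ forces $v^+=v^-$ in the upper overlap.

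Both functions extend meromorphically to $\mathbb C$ by (1.4), so they coincide. The two sectors cover a neighbourhood of infinity, and hence the common function is rational. ∎

## Appendix B. Limit of the Linear Systems

Let $N\to(-1)^k\infty$ along the real axis, with $\arg\epsilon\to k\pi/5$ and $(z,y,p)$ bounded.

### B.1 Local Form

**For $\Delta=0$,** put $\psi=\Psi^{(1)}$ and $\phi=\frac\lambda2\Psi^{(1)}-u\Psi^{(2)}$. Write $d=u_+-u$ and $B=\lambda^2+2u-6$. The matrix of (4.6) for $(\psi,\phi)$ is
$$\frac1{2\epsilon^5}\begin{pmatrix}-\lambda d/2&B+d\\(\lambda^2/4-u)(B-d)-u(u_+-2u+u_-)+\epsilon^5&\lambda d/2\end{pmatrix}.$$
Set $\lambda_c=2$, $\lambda=2+\epsilon^2\zeta$ and $\phi=\epsilon\chi$.

**For $\Delta=1$,** write $Q_{\pm1}=\mu\pm d$. Put $\psi=\Psi^{(2)}$ and $\phi=Q_0(1-Q_1)\Psi^{(1)}+(\frac\lambda2-Q_0(1-\mu))\Psi^{(2)}$. Using $N/3\tau=Q_0(1-2\mu)$, the traceless part of the matrix becomes
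$$\frac\tau{\lambda(1-\lambda)}\left[\begin{pmatrix}-Q_0(1-Q_0)d&\lambda-1+Q_0\\E&Q_0(1-Q_0)d\end{pmatrix}+O(\epsilon^5)\right],$$
$$E=\tfrac14\lambda(\lambda-1+Q_0)\big(\lambda-4Q_0(1-\mu)\big)+\lambda Q_0(1-\mu)(Q_0-\mu).$$
The error is polynomial in $\lambda$, of degree at most 1 above the diagonal, 2 on it and 3 below it. Set $\lambda_c=\frac34$, $\lambda=\frac34(1+\epsilon^2\zeta)$ and $\phi=\frac38\epsilon\chi$.

In both cases, substituting $u_\pm=u\pm a\epsilon^3p+\frac12a\epsilon^4F$ shows that the system for $(\psi,\chi)$ tends to (2.1), locally uniformly in $\zeta$. At fixed $\lambda$ the leading matrix is $\epsilon^{-5}h\left(\begin{smallmatrix}0&1\\g&0\end{smallmatrix}\right)$, where
$$\Delta=0:\quad h=\tfrac12(\lambda^2-4),\qquad g=\tfrac14(\lambda^2-4),$$
$$\Delta=1:\quad h=\frac{16(\lambda-\frac34)}{9\lambda(1-\lambda)},\qquad g=\tfrac14\lambda(\lambda-\tfrac34).$$

### B.2 Stokes Structure

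Let $S=\int_{\lambda_c}^\lambda h\sqrt g\,d\lambda$. Five curves $\gamma_i$ with $\operatorname{Im}S=0$ leave $\lambda_c$ at angles $2\pi i/5$, where $i=-2,\dots,2$. The curve $\gamma_0$ is $(2,\infty)$ for $\Delta=0$ and $(\frac34,1)$ for $\Delta=1$.

The curves $\gamma_1,\gamma_2$ enter the first quadrant if $\Delta=0$, and the upper half-plane if $\Delta=1$. These regions contain no critical point of $S$, and $\operatorname{Im}S\ne0$ on their boundaries away from $\gamma_0$. Hence $\gamma_1,\gamma_2$ tend to infinity. There $S$ is asymptotic to a multiple of $\lambda^4$ or $\lambda$, so each available direction carries only one such curve.

It follows that $\gamma_1,\gamma_2$ end at arguments $\pi/4,\pi/2$ for $\Delta=0$, and $0,\pi$ for $\Delta=1$. The curves $\gamma_{-1},\gamma_{-2}$ are their complex conjugates. Thus the line in position $j$ in Section 4.3 is the one that is recessive at the end of $\gamma_{j+k}$, with indices read modulo 5. In the variable $\zeta$, this curve tends to the ray $\arg\zeta=2\pi j/5$.

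### B.3 Convergence of the Lines

On such a curve, choose $\sqrt g$ so that $\epsilon^{-5}S$ has argument $o(1)$, and put $w=\phi/(\sqrt g\,\psi)$. The matrices above give, along the whole curve for $|\zeta|\ge1$,
$$\epsilon^5\frac{dw}{dS}=1-w^2+e_0+e_1w+e_2w^2,\qquad|e_i|\le C\big(|\zeta|^{-1}+|\epsilon|^2\big).$$
For $|\zeta|\ge\zeta_0$ with $\zeta_0$ large, and for small $\epsilon$, the disc $|w+1|\le\frac12$ is therefore invariant as $\lambda$ moves towards $\lambda_c$. The recessive solution lies in this disc at the far end of the curve. It therefore does so for all $|\zeta|\ge\zeta_0$.

Any limit of these lines solves (2.1) and satisfies $|\chi/(\sqrt\zeta\,\psi)+1|\le\frac12$ along the ray. It decays there, so it is $L_j$. By compactness, the convergence is locally uniform in $(z,y,p)$. ∎

## Appendix C. Isomonodromy for $\Delta=1$

Equation (4.2) gives $Q_l(1-Q_{l+1}-Q_{l-1})=(N+l)/3\tau$, and
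$$\tau\partial_\tau Q_0=\tau Q_0(Q_0-1)(2Q_1-1)+\tfrac{N-1}3Q_0-\tfrac N3,$$
$$\tau\partial_\tau Q_1=-\tau Q_1(Q_1-1)(2Q_0-1)-\tfrac{N+2}3Q_1+\tfrac{N+1}3 .$$
In terms of $\alpha$ and $\beta$ these become
$$\tau\partial_\tau\beta=\tau\beta-2\alpha(\beta-1)^2-(\beta-1)\big(\tfrac N3\beta-1\big),$$
$$\tau\partial_\tau\alpha=\beta\alpha\big(\alpha+\tfrac N3\big)-\big(\alpha+\tfrac13\big)\big(\alpha+\tfrac23\big)/\beta.$$
These are the Jimbo–Miwa isomonodromy equations for (4.7), with their parameters $(\theta_0,\theta_1,\theta_\infty)$ equal to $(\frac13,\frac{2-N}3,\frac{N+1}3)$ [22].

The Schlesinger transformation that replaces $N$ by $N+3$ is
$$\tilde\Psi=\frac1{\lambda-1}\begin{pmatrix}1&-\beta\\ \gamma&\lambda-1-\beta\gamma\end{pmatrix}\Psi,\qquad\gamma=Q_0(1-Q_1)+\frac{Q_0}{3\tau(Q_0-1)}.$$
It preserves the lines used in Section 4.3 and commutes with the flow.

Let $\tilde A,\tilde B$ be the new residues at $0$ and $1$. The matrix $\tilde A$ is found by conjugation at $\lambda=0$. Expansion at infinity shows that the first row of $\tilde A+\tilde B$ is $(-\frac{N+2}3,\ \tau\beta)$. By the difference equation,
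$$w:=\tau Q_1(1-Q_0)+\tfrac13=\tau Q_1Q_2+\tfrac{N+2}3=\tau Q_2(1-Q_3).$$
The first rows of $\tilde A$ and $\tilde B$ are then $(Q_1-1)(w,\,-\tau\beta)$ and $Q_1(\tau Q_2-w,\ \tau\beta)$. Hence
$$\tilde\beta=\frac{\tilde B_{12}\tilde A_{11}}{\tilde B_{11}\tilde A_{12}}=\frac w{w-\tau Q_2}=1-\frac1{Q_3}.$$
So $\tilde Q_0=Q_3$, and the first flow equation forces $\tilde Q_1=Q_4$. The Schlesinger transformation is therefore $T^3$. ∎
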